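\documentclass[10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
In this article, we give a short proof of Zhao's theorem that the quadrupolar
system of the spatial lunar three-body problem, extended to degenerate inner
ellipses, is conjugate to its Kustaanheimo-Stiefel regularized counterpart.
Dilations turn both systems into constant multiples of a single Hamiltonian on
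the space of pairs of ellipses. We use no Delaunay-like coordinates, no
elimination of the nodes and no formula for the averaged Hamiltonians. The proof
also shows that the outer mass may be left unchanged, and that a suitable change
of this mass makes the untruncated secular systems conjugate.
\end{abstract}

\title{Dilations and the Quadrupolar Conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Kustaanheimo-Stiefel regularization}
The transformation of Kustaanheimo-Stiefel \cite{KS} turns a negative energy
level of the spatial Kepler problem into a constrained system of four harmonic
oscillators. Its geometry is described in Stiefel-Scheifele \cite{SS}, Kummer
\cite{Kummer} and Cushman \cite{Cushman}. In particular, the reduction of these
oscillators by a $2$-torus is known to be the space $\Sp^2\times\Sp^2$ of
Keplerian ellipses, a description of which goes back to Pauli \cite{Pauli}.

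For perturbative purposes, F\'ejoz \cite{Fejoz} built Delaunay-like coordinates
for the regularized planar problem. Zhao \cite{Zhao} carried them over to space
by means of Levi-Civita planes. These LCF coordinates are singular at degenerate
ellipses, which led Breiter-Langner \cite{BL} to propose another set. We shall
work directly on $\Sp^2\times\Sp^2$, where degenerate ellipses are ordinary points.

\subsection{Conjugacy of the quadrupolar systems}
Averaging the three-body problem over its two Keplerian angles gives the secular
system. Its leading term in the ratio of the semi major axes is the quadrupolar
system, whose integrability was observed by Harrington \cite{Harrington} and
whose dynamics was described by Lidov-Ziglin \cite{LZ}. Near a degenerate inner
ellipse, one should regularize the inner collisions before averaging. This
produces a second pair of systems, to be compared with the first.

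In the plane, F\'ejoz \cite{Fejoz} proved that the two reduced secular systems are
orbitally conjugate up to a change of parameters. In space, the comparison of the
quadrupolar systems is due to Zhao \cite[Theorems 1.1 and 5.1]{Zhao}; a variant,
in which the inner masses are modified, is used in \cite{ZhaoAC}. We prove Zhao's
theorem in the following form, made precise in Theorem \ref{main}.

\begin{theo}\label{intro}
Once the Keplerian torus and the rotations are reduced out, the regularized
quadrupolar flow is conjugate, up to a constant rescaling of time, to the
quadrupolar flow extended to degenerate inner ellipses, with the outer mass $m_2$
replaced by a mass $m_2'$. Every $m_2'>0$ is admissible. For a suitable $m_2'$,
the same holds for the secular flows.
\end{theo}

The first two sentences give Zhao's theorem. The freedom in $m_2'$ and the spatial
secular statement are, to our knowledge, new.

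In \cite{Zhao}, the two systems are compared by rescaling the inner momentum while
keeping the positions fixed. This map is not symplectic. The defect is computed in
LCF coordinates, after elimination of the nodes, and is removed by the change of
mass. The extension to degenerate ellipses is a separate calculation. Our
observation is that one should rescale the position as well. A dilation
$(P,Q)\mapsto(P/s,sQ)$ is symplectic and preserves the angular momentum. It
changes the size of the ellipse, but the quadrupolar potential is homogeneous in
each position, so that only a constant factor appears.

The other ingredients are known, and we include their proofs. Section \ref{sec:KS}
is classical. Normalizing the Kepler energy by a scaling is standard (see Moser
\cite{Moser}, and \cite{SS,BL} for the regularized problem). The correction
$l_2'$ of the outer anomaly, and the comparison of the averages through the
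relation between mean and eccentric anomalies, come from \cite{Fejoz,Zhao}.

Section \ref{sec:quat} fixes the notation for quaternions. Section \ref{sec:KS}
treats a single normalized Kepler problem. In Section \ref{sec:av}, we define the
averaged systems and prove the theorem.

\section{Preliminaries on Quaternions}\label{sec:quat}

We identify $\R^3$ with the imaginary quaternions. The inner product
$\langle x,y\rangle=\re(\bar xy)$ of $\HH$ satisfies
$\langle ux,uy\rangle=|u|^2\langle x,y\rangle$. For $x,y\in\R^3$,
\begin{equation}\label{prod}
xy=-\langle x,y\rangle+x\times y,\qquad xyx=|x|^2y-2\langle x,y\rangle x .
\end{equation}
The Hopf mapping $h(z)=\bar ziz$ sends $\HH$ onto $\R^3$, and its fibres are the
sets $\{e^{i\vartheta}z\}$. It satisfies $|h(z)|=|z|^2$ and
$dh=2\im(\bar z\,i\,dz)$, and it restricts to an analytic principal circle bundle
$\Sp^3\to\Sp^2$. For a unit quaternion $u$ we have $h(zu)=\bar u\,h(z)\,u$, so
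right multiplications cover the rotations of $\R^3$.

\section{Regularization of the Normalized Kepler Problem}\label{sec:KS}

\subsection{Kustaanheimo-Stiefel transformation}
We equip $\HH^2\ni(z,w)$ with the symplectic form $d\langle w,dz\rangle$. The
circle action $(z,w)\mapsto(e^{i\vartheta}z,e^{i\vartheta}w)$ has moment map
$\re(\bar ziw)$, up to sign. The \emph{regularized phase space} is the reduced
symplectic manifold
\[
V=\{(z,w)\neq(0,0):\ \re(\bar ziw)=0\}/S^1 .
\]
Rotations act on it by $(z,w)\mapsto(zu,wu)$.

\begin{lem}\label{lem:KS}
The formulae $Q=h(z)$, $P=\bar ziw/(2|z|^2)$ identify $V\setminus\{z=0\}$
symplectically with $T^*(\R^3\setminus\{0\})$.
\end{lem}

\begin{proof}
The constraint says that $P$ is imaginary. The mapping is bijective, since $Q$
determines $z$ up to the circle action, and then $w=-2izP$. Moreover,
\[
\langle P,dQ\rangle=2\langle P,\bar z\,i\,dz\rangle
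=|z|^{-2}\langle\bar ziw,\bar z\,i\,dz\rangle=\langle w,dz\rangle .
\]
Hence it preserves the symplectic forms, and in particular it is a local
diffeomorphism.
\end{proof}

\subsection{The space of ellipses}
Set
\[
K=\frac{|P|^2}{2}-\frac1{|Q|},\qquad E=\Bigl\{K=-\frac12\Bigr\},\qquad
\vec c=Q\times P,\qquad \vec e=P\times\vec c-\frac{Q}{|Q|}.
\]
The orbits in $E$ are the oriented Keplerian ellipses of semi major axis $1$. They
are labelled by their angular momentum and their eccentricity vector, that is, by
the points of
\[
\cS=\{(\vec c,\vec e\,):\ \langle\vec c,\vec e\,\rangle=0,\
|\vec c\,|^2+|\vec e\,|^2=1\}.
\]
Pauli's coordinates $(\vec c-\vec e,\,-\vec c-\vec e\,)$ identify $\cS$ with
$\Sp^2\times\Sp^2$. As in \cite{Zhao}, analyticity at degenerate ellipses refers to
this structure. Let $\cS^*\subset\cS$ and $E^*\subset E$ be defined by
$\vec c\neq0$. On $E^*$ the flow of $K$ has period $2\pi$, its time is the mean
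anomaly $l$ (up to a choice of origin), and its orbit space is $\cS^*$.

On the regularized side, set
\[
\Lambda=\frac{|z|^2}{2}+\frac{|w|^2}{8},\qquad \hat E=\{\Lambda=1\}\subset V,
\]
and let $\delta$ be the time of the flow of $\Lambda$. For $z\ne0$ we have
$\Lambda-1=|Q|(K+\frac12)$. Therefore $E=\hat E\setminus\{z=0\}$, and the
Hamiltonian vector fields satisfy $X_\Lambda=|Q|X_K$ on $E$.

\begin{prop}\label{prop:model}
The flow of $\Lambda$ is a free action of $\R/2\pi\Z$ on $\hat E$. The mapping
$(\vec c,\vec e\,):E\to\cS$ extends to an analytic principal bundle
$\rho:\hat E\to\cS$ for this action, and $\rho$ commutes with rotations. The
fibres over $\cS^*$ are the Keplerian orbits in $E^*$, and along them
\begin{equation}\label{time}
dl=|Q|\,d\delta .
\end{equation}
\end{prop}

\begin{proof}
Put $v=w/2$, and take $\xi_\pm=(z\pm iv)/\sqrt2$ as linear coordinates on $\HH^2$.
Since $|\xi_\pm|^2=\Lambda\pm\re(\bar ziv)$, the space $\hat E$ is the quotient of
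$\Sp^3\times\Sp^3$ by the diagonal circle. The equations $\dot z=v/2$,
$\dot v=-z/2$ of $\Lambda$ give $\xi_\pm(\delta)=e^{\mp i\delta/2}\xi_\pm(0)$. As
$\delta\mapsto(e^{-i\delta/2},e^{i\delta/2})$ is an isomorphism from $\R/2\pi\Z$ to
the quotient of the $2$-torus by its diagonal, the action is free, and
\[
\rho=\bigl(h(\xi_+),h(\xi_-)\bigr):\hat E\to\Sp^2\times\Sp^2
\]
is its principal bundle. It commutes with rotations because $h$ does.

We now compute $\rho$ on the dense subset $E$. There
$P=\bar ziv/|z|^2=\bar viz/|z|^2$, the second expression being $-\bar P$. Hence
$QP=-\bar zv$ and $PQP=-h(v)$. From \eqref{prod} and $1/|Q|=(|P|^2+1)/2$, we get
\[
\vec c=-\im(\bar zv),\qquad
\vec e=|P|^2Q-\langle P,Q\rangle P-\frac{Q}{|Q|}
=\frac{PQP-Q}{2}=-\frac{h(z)+h(v)}{2}.
\]
Expanding $h(\xi_\pm)=\frac12(\bar z\mp\bar vi)\,i\,(z\pm iv)$, we find
\[
h(\xi_\pm)=\frac{h(z)+h(v)}{2}\mp\im(\bar zv)=\pm\vec c-\vec e ,
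\]
which are Pauli's coordinates. Finally, by continuity $\vec c=-\im(\bar zv)$ on
all of $\hat E$, so the fibres over $\cS^*$ avoid $\{z=0\}$. The last assertion
thus follows from $X_\Lambda=|Q|X_K$.
\end{proof}

Symplectic reduction by $\Lambda$ endows $\cS$ with an analytic symplectic form
$\Omega$, such that $\rho^*\Omega$ is the restriction to $\hat E$ of the form of
$V$. By Lemma \ref{lem:KS}, $(\cS^*,\Omega)$ is also the reduction of $E^*$ by the
Kepler flow.

\subsection{Dilations}
For $a,L>0$, define $D_{a,L}:V\to V$ by
\[
(z,w)\mapsto\Bigl(\sqrt a\,z,\ \frac{L}{\sqrt a}\,w\Bigr),\qquad
\text{that is,}\qquad (P,Q)\mapsto\Bigl(\frac La\,P,\ aQ\Bigr).
\]
This mapping commutes with rotations, and multiplies both the symplectic form and
the angular momentum by $L$. By substitution,
\begin{align}
\Bigl(\frac{|P|^2}{2\mu}-\frac{\mu M}{|Q|}\Bigr)\circ D_{a,L}&=\frac{\mu M}{a}\,K
&&\text{if } L=\mu\sqrt{Ma},\label{dil1}\\
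\Bigl(\frac{p|z|^2}{2}+\frac{|w|^2}{8p}\Bigr)\circ D_{a,L}&=L\,\Lambda
&&\text{if } L=pa.\label{dil2}
\end{align}
In the first case, $D_{a,L}$ maps $E$ onto the Keplerian energy level of semi major
axis $a$, preserving mean anomalies. In the second, it maps $\hat E$ onto the level
$L$ of the oscillators and conjugates the flows. In both cases, we label the image
of an orbit by the same point of $\cS$ as the orbit itself. The image is then an
ellipse with semi major axis $a$, eccentricity vector $\vec e$ and angular
momentum $L\vec c$.

\section{Averaging and Conjugacy}\label{sec:av}

\subsection{The three-body problem and its secular systems}
For masses $m_0,m_1,m_2$, put $M_1=m_0+m_1$, $M_2=M_1+m_2$, $\mu_1=m_0m_1/M_1$ and
$\mu_2=M_1m_2/M_2$. In Jacobi coordinates, the Hamiltonian reduced by translations
is $F=T_1+T_2+m_2U$, where
\[
T_k=\frac{|P_k|^2}{2\mu_k}-\frac{\mu_kM_k}{|Q_k|},\qquad
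U=\frac{M_1}{|Q_2|}-\frac{m_0}{|Q_2+\frac{m_1}{M_1}Q_1|}
-\frac{m_1}{|Q_2-\frac{m_0}{M_1}Q_1|}.
\]
The function $U$ does not depend on $m_2$. It is invariant under rotations,
homogeneous of degree $-1$, and analytic for $|Q_1|<|Q_2|$. Its Taylor series in
$Q_1$ starts with the quadrupolar term
\[
U_2=-\mu_1\,\frac{3\langle Q_1,Q_2\rangle^2-|Q_1|^2|Q_2|^2}{2|Q_2|^5},
\]
which is homogeneous of degree $2$ in $Q_1$ and of degree $-3$ in $Q_2$.

Let $a_k$ be the semi major axes and $\alpha=a_1/a_2$. On pairs of non-degenerate
ellipses, the actions $L_k=\mu_k\sqrt{M_ka_k}$ generate the Keplerian
$\T^2$-action, which translates the mean anomalies $l_1,l_2$. The \emph{secular
system} $F_{sec}$ is the mean of $m_2U$ over this action. The \emph{quadrupolar
system} $F_{quad}$ is the coefficient of $\alpha^3$ in $F_{sec}$; in other words,
$\alpha^3F_{quad}$ is the mean of $m_2U_2$.

\subsection{The regularized systems}
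Fix an energy $-f<0$, and apply Lemma \ref{lem:KS} to $(P_1,Q_1)$. The regularized
Hamiltonian $|Q_1|(F+f)$ is the sum of
\[
\cF_{Kep}=\frac{|w|^2}{8\mu_1}+(f+T_2)|z|^2-\mu_1M_1
\qquad\text{and}\qquad \cF_{pert}=m_2|z|^2\,U(h(z),Q_2).
\]
We work where the outer ellipse is non-degenerate and $f+T_2>0$, as is the case in
the lunar problem. With $p=\sqrt{2\mu_1(f+T_2)}$, which is a function of $L_2$,
\[
\cF_{Kep}=\frac{p}{\mu_1}\,\cL_1-\mu_1M_1,\qquad
\cL_1=\frac{p|z|^2}{2}+\frac{|w|^2}{8p}.
\]

Let $\delta_1$ be the time of the flow of $\cL_1$. This flow fixes the outer
ellipse, hence $p$. It moves $(z,w)$ by $\dot z=w/(4p)$, $\dot w=-pz$, which is a
$2\pi$-periodic motion in $V$ by \eqref{dil2} and Proposition \ref{prop:model}. It
moves the outer body along its ellipse at the rate
\[
\dot l_2=\frac{dp}{dL_2}\Bigl(\frac{|z|^2}{2}-\frac{|w|^2}{8p^2}\Bigr)
=-\kappa\,\frac{d}{d\delta_1}\langle z,w\rangle,\qquad
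\kappa=\frac1{2p}\frac{dp}{dL_2}.
\]
Thus it fixes $l_2'=l_2+\kappa\langle z,w\rangle$, and $(\cL_1,L_2)$ generate the
\emph{regularized Keplerian $\T^2$-action}, which translates $(\delta_1,l_2')$.
Each orbit of this action is the product of an orbit of the oscillators and an
outer Keplerian orbit. On it, the invariant measure is
$d\delta_1\,dl_2'=d\delta_1\,dl_2$.

By \eqref{dil2}, the inner ellipse has semi major axis $\tilde a_1=\cL_1/p$. Put
$\tilde\alpha=\tilde a_1/a_2$. The \emph{regularized secular system} $\cF_{sec}$ is
the mean of $\cF_{pert}$ over this action. The \emph{regularized quadrupolar
system} $\cF_{quad}$ is the coefficient of $\tilde\alpha^3$ in it, so that
$\tilde\alpha^3\cF_{quad}$ is the mean of $m_2|z|^2U_2$. These are the systems
considered in \cite{Zhao,ZhaoAC}.

\subsection{The conjugacy}
Fix the masses $m_0,m_1,m_2$, the energy $-f$, and semi major axes $a_1,a_2$ with
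$f+T_2=f-M_1m_2/(2a_2)>0$. From now on $L_1,L_2$ denote the corresponding values
of the actions. We reduce the regularized systems by their $\T^2$-action at the
level $(L_1,L_2)$, so that $\tilde a_1=L_1/p$. For $m_2'>0$, we write $F'_{sec}$
and $F'_{quad}$ for the non-regularized systems with masses $m_0,m_1,m_2'$, reduced
at the same level $(L_1,L_2)$.

\begin{theo}\label{main}
\begin{enumerate}
\item For every $m_2'>0$, the Hamiltonian $F'_{quad}$ and its symplectic form extend
analytically to degenerate inner ellipses. There is an analytic symplectomorphism
$\Phi$ from the regularized reduced space onto this extended space, which commutes
with rotations, preserves the total angular momentum $\vec C$, and satisfies
\[
\cF_{quad}=\frac{a_1m_2}{m_2'}\;F'_{quad}\circ\Phi .
\]
For every value of $\vec C$, it descends to a conjugacy between the two flows
reduced by $SO(3)$, up to the constant time factor $a_1m_2/m_2'$.
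\item Exactly one $m_2'>0$ satisfies
\begin{equation}\label{mass}
\frac{m_2'^{\,2}}{M_1+m_2'}=\frac{\tilde a_1}{a_1}\cdot\frac{m_2^2}{M_1+m_2}.
\end{equation}
For this mass, the conclusions of \textup{(1)} also hold for $\cF_{sec}$ and
$F'_{sec}$ in the region $|\vec e_2|<1-2\tilde\alpha$.
\end{enumerate}
\end{theo}

\begin{proof}
For a function $G(Q_1,Q_2)$, let
\[
[G]=\frac1{4\pi^2}\iint|Q_1|\,G(Q_1,Q_2)\,d\delta_1\,dl_2 ,
\]
the integral being taken over the fibres of
$\rho\times\rho:\hat E\times E^*\to\cS\times\cS^*$. Put
\[
W=[U_2],\qquad W_\beta=[U(Q_1,Q_2/\beta)]\quad(\beta>0).
\]
Since $Q_1=h(z)$ and $|Q_1|=|z|^2$ are polynomials in $z$, we are integrating
analytic functions over the fibres of an analytic torus bundle. Hence $W$ is
analytic on $\cS\times\cS^*$. So is $W_\beta$ where $|\vec e_2|<1-2\beta$, because
$|Q_1|\le2$ and $|Q_2|\geq1-|\vec e_2|$. By \eqref{time}, the restriction of $[G]$
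to $\cS^*\times\cS^*$ is the mean of $G$ over $l_1,l_2$.

Consider first the regularized problem. By \eqref{dil1} and \eqref{dil2}, the
mapping $D_{\tilde a_1,L_1}\times D_{a_2,L_2}$ sends $\hat E\times E^*$ onto the
chosen level. It sends the fibres of $\rho\times\rho$ to the $\T^2$-orbits, and it
preserves $d\delta_1\,dl_2$. The reduced space is therefore $\cS\times\cS^*$, with
symplectic form and angular momentum
\begin{equation}\label{structure}
L_1\Omega\oplus L_2\Omega,\qquad \vec C=L_1\vec c_1+L_2\vec c_2 .
\end{equation}
The mean of $\cF_{pert}$ is $m_2\tilde a_1[U(\tilde a_1Q_1,a_2Q_2)]$, and likewise
for $U_2$. By homogeneity,
\begin{equation}\label{reg}
\cF_{sec}=m_2\,W_{\tilde\alpha},\qquad \cF_{quad}=m_2\,W .
\end{equation}

Consider now the non-regularized problem with outer mass $m_2'$. Let $a_2'$ be the
semi major axis of its outer ellipse, whose action is $L_2$. By \eqref{dil1}, the
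mapping $D_{a_1,L_1}\times D_{a_2',L_2}$ sends $E^*\times E^*$ onto the chosen
level and preserves $l_1,l_2$. The reduced space is therefore $\cS^*\times\cS^*$,
with the same structure \eqref{structure}. The mean of $m_2'U$ is
$m_2'[U(a_1Q_1,a_2'Q_2)]$, and likewise for $U_2$. By homogeneity,
\begin{equation}\label{nonreg}
F'_{sec}=\frac{m_2'}{a_1}\,W_{a_1/a_2'},\qquad F'_{quad}=\frac{m_2'}{a_1}\,W .
\end{equation}
Formulae \eqref{structure} and \eqref{nonreg} provide the analytic extensions to
degenerate inner ellipses, which are unique because $\cS^*$ is dense in $\cS$.

Let $\Phi$ be the identity of $\cS\times\cS^*$. Comparing \eqref{reg} with
\eqref{nonreg} gives the relation in (1). Rotations act in the same way in both
problems, and the moment map is the same. The two fully reduced flows thus live on
the same quotient of a level set of $\vec C$, whether this quotient is smooth or
not, and they differ by the stated factor. This proves (1).

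The function $m\mapsto m^2/(M_1+m)$ is an increasing bijection of $(0,\infty)$, so
\eqref{mass} has a unique solution. Since
\[
L_2^2=\frac{M_1^2m_2^2}{M_1+m_2}\,a_2=\frac{M_1^2m_2'^{\,2}}{M_1+m_2'}\,a_2',
\]
equation \eqref{mass} says that $a_1/a_2'=\tilde\alpha$. Then (2) follows from
\eqref{reg} and \eqref{nonreg} in the same way.
\end{proof}

\begin{rem}
The proof of \cite[Theorem 5.1]{Zhao} also changes the mass at fixed $L_2$ and
$\vec C$, identifies $\cL_1$ with $L_1$, and arrives at the factor $a_1m_2/m_2'$.
There $m_2'$ is chosen so that the Keplerian energy equals $-f$. Part (1) covers
this choice, as well as the choice $m_2'=m_2$. Circular ellipses, which are
excluded in \cite{Zhao}, are allowed here.
\end{rem}

\begin{rem}
One may prefer to give the two systems the same semi major axes $(\tilde a_1,a_2)$,
instead of the same actions. Take $m_2'$ as in \eqref{mass} and put
$\lambda=\sqrt{\tilde a_1/a_1}$. The non-regularized problem with these axes has
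actions $\lambda L_1,\lambda L_2$. By \eqref{structure} and \eqref{nonreg}, its
symplectic form and angular momentum are $\lambda$ times the regularized ones, and
its Hamiltonians are $m_2'/\tilde a_1$ times $W_{\tilde\alpha}$ and $W$. Hence the
identity mapping on pairs of ellipses conjugates the flows, secular or quadrupolar.
It sends $\vec C$ to $\lambda\vec C$, and the time factor
\[
\frac{\lambda\tilde a_1m_2}{m_2'}=\tilde a_1\sqrt{\frac{M_1+m_2}{M_1+m_2'}}
\]
again depends only on the inner semi major axis and the masses. Since
$\cF_{Kep}=\mu_1M_1(\lambda^{-2}-1)$ on the chosen level, the two conventions
coincide exactly when the regularized Keplerian energy vanishes.
\end{rem}

\end{document}
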